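\documentclass[reqno, 10pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{nrem}[theorem]{Notational Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\caL}{{\mathcal L}}
\newcommand{\caN}{{\mathcal N}}
\newcommand{\bsH}{{\boldsymbol H}}
\newcommand{\bsx}{{\boldsymbol x}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{\langle #1 \rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\erfc}{erfc}

\numberwithin{equation}{section}

\title{A Short Proof of the Asymptotic Normality of the Log Likelihood Ratio for Spiked Wigner Matrices}
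\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chung, Lee, and Lee proved that the log likelihood ratio (LR) of a rank-one spiked Wigner model with Rademacher prior and non-Gaussian noise is asymptotically normal at every signal-to-noise ratio below the detection threshold. We give a short, self-contained proof of this theorem by computing the fractional moments of the LR. An exact change of measure reduces them to the fractional moments of a spin glass partition function, which we find from two scalar recursions in the number of spins. The proof needs no graph expansion, no central limit theorem, and no result from the theory of spin glasses. It uses two derivatives of the noise density and also covers the spiked IID model.
\end{abstract}

\section{Introduction} \label{sec:intro}

A basic model for a weak signal hidden in a large array of noisy measurements is the spiked Wigner matrix
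\[
	M = H+\sqrt{\lambda}\, \bsx \bsx^T .
\]
Here $H$ is an $N \times N$ symmetric noise matrix, $\bsx$ is a random unit vector, and $\lambda$ is the signal-to-noise ratio (SNR). Given $M$, one has to decide between $\bsH_0 : \lambda=0$ and $\bsH_1 : \lambda = \omega$, where $\omega>0$ is fixed.

How well this can be done depends on the Fisher information $F$ of the noise. For the Rademacher prior, there is a test with vanishing error if $\omega F>1$, and there is none if $\omega F<1$ \cite{PWBM}. In the second regime the smallest possible error is determined by the law of the likelihood ratio $\caL$. Chung, Lee, and Lee \cite{CLL} showed that $\log \caL$ converges under $\bsH_0$ to a Gaussian $\caN(-\rho,2\rho)$, and they identified $\rho$.

Their proof has two difficult parts. A fourth-order Taylor expansion splits $\log\caL$ into the free energy of a Sherrington--Kirkpatrick (SK) model and several sums of independent variables. The first difficulty is the limit law of the free energy. It is obtained from the cluster expansion of Aizenman, Lebowitz, and Ruelle \cite{ALR}, in which a sum over all graphs with even degrees is compared with a product over cycles, and all moments of the sum over cycles are computed by counting multigraphs. The second difficulty is that the free energy and the other sums are dependent, which is handled by conditional limit theorems. Our goal is a proof in which both parts are elementary.

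\subsection{Main contribution} \label{subsec:contribution}

We reprove the theorem of \cite{CLL} in the whole range $\omega F<1$ (Theorem \ref{thm:main}) by showing that
\begin{equation} \label{eq:goal}
	\E[\caL^\alpha] \to e^{-\alpha(1-\alpha)\rho} \qquad \text{under $\bsH_0$, for every } \alpha\in(0,1).
\end{equation}
Each of the two difficulties has a short solution for this quantity.
\begin{itemize}
\item (Change of measure - Section \ref{subsec:decomp}) The LR is exactly a product of independent factors times a partition function $Z$ with bounded couplings. In $\E[\caL^\alpha]$, the product only changes the common law of the couplings, which stay i.i.d.\ and symmetric. Thus no joint or conditional limit law is needed.
\item (Two recursions - Lemma \ref{lem:recursions}) We add the spins one at a time and follow two numbers: the mean of $Z^\alpha$, and the mean of $Z^\alpha$ times the squared overlap. Up to small errors they solve a closed linear system, which we solve explicitly. This replaces the cluster expansion.
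\end{itemize}
The errors are controlled by a second moment bound for the overlap and a fourth moment bound for one step. Both take a few lines, and both are proved below. We never have to show that the Gibbs average of the squared overlap concentrates. The theorem of \cite{CLL} on spiked IID matrices (Theorem \ref{thm:iid}) follows from the same proof by substituting new constants.

\subsection{Related works} \label{subsec:related}

Apart from \cite{CLL}, the only proof of the theorem known to us is that of Choo, Han, and Lee \cite{CHL}. They treat a large class of priors, which we do not. They reduce to the Rademacher prior by a multigraph expansion and then adapt the cluster expansion. Cycles are also the basis of the second moment method of Janson \cite{Janson}, which Banerjee and Ma \cite{BM} applied to Gaussian spiked models.

For Gaussian disorder there are several proofs without cycles; see the survey \cite{CWL}. Comets and Neveu \cite{CN} view the SK partition function as a Brownian martingale whose bracket is governed by the overlap. Talagrand \cite[Chapter 11]{Talagrand} uses Gaussian integration by parts, and Dey and Kang \cite{DK} combine Gaussian interpolation with Stein's method. Closest in spirit to our Section \ref{sec:recursion} is the work of El Alaoui, Krzakala, and Jordan \cite{EKJ}. They differentiate the characteristic function of $\log\caL$ in the SNR and close the resulting equation by a cavity computation for a weighted overlap. We follow the same plan, but we vary the number of spins instead of the SNR, and we replace Gaussian integration by parts by the orthogonality of monomials in the new couplings.

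The individual tools are classical. Adding a spin and using the symmetry between sites is the cavity method \cite{MPV,Talagrand}. The function $\alpha \mapsto \E[\caL^\alpha]$ is the Hellinger transform, a standard way to identify limits of experiments \cite{LeCam}. Our factorization of $\caL$ is an exact version of the $\cosh$--$\tanh$ factorization in \cite{ALR,CLL}. Lemma \ref{lem:overlap} rests on the usual second moment computation \cite{Talagrand,PWBM}, and the fourth moment bound is Bonami's lemma with its usual inductive proof \cite[Section 9.1]{ODonnell}. To our knowledge, the use of the change of measure for this problem and the derivation of the two recursions for general disorder are new.

\subsection{Organization of the paper}

Section \ref{sec:results} contains the model and the statements, and Section \ref{sec:ex} gives three examples. In Section \ref{sec:proof} we deduce the main theorem from a proposition on the partition function, which we prove in Section \ref{sec:recursion}. Section \ref{sec:conclusion} has some closing remarks. The spiked IID model is treated in Appendix \ref{sec:iid}.

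\section{Main results} \label{sec:results}

\subsection{Definition of the model}

\begin{defn}[Spiked Wigner matrix] \label{defn:wigner}
Let $p$ and $p_d$ be probability densities on $\R$ that do not depend on $N$. Let $H$ be a real symmetric $N\times N$ matrix whose entries on and above the diagonal are independent, where $\sqrt N H_{ij}$ has density $p$ for $i<j$ and density $p_d$ for $i=j$. Let $\sigma$ be uniform on $\{\pm1\}^N$ and independent of $H$, and put $\bsx=\sigma/\sqrt N$. We call $M=H+\sqrt\lambda\,\bsx\bsx^T$ a spiked Wigner matrix with Rademacher prior.
\end{defn}

\begin{assump} \label{assump:noise}
The densities $p\in C^2(\R)$ and $p_d\in C^1(\R)$ are positive and have finite moments of all orders, and $p$ is even. There are constants $C,r>0$ such that
\[
	\frac{|p'(y)|+|p''(y)|}{p(y)}+\frac{|p_d'(y)|}{p_d(y)}\le C(1+|y|)^r \qquad (y\in\R).
\]
\end{assump}

The hypotheses of \cite{CLL} imply Assumption \ref{assump:noise}. They also include bounds on all higher derivatives, the symmetry of $p_d$, and a normalization of the variance, which we do not need.

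\subsection{Spiked Wigner matrices}

Write $y_{ij}=\sqrt N M_{ij}$ and $a=\sqrt{\omega/N}$. The likelihood ratio of $\bsH_1$ to $\bsH_0$ is
\begin{equation} \label{eq:LR}
	\caL=\frac1{2^N}\sum_{\sigma\in\{\pm1\}^N}\ \prod_{i<j}\frac{p(y_{ij}-a\sigma_i\sigma_j)}{p(y_{ij})}\prod_k\frac{p_d(y_{kk}-a)}{p_d(y_{kk})}.
\end{equation}
Its limit depends on the noise through the three constants
\[
	F:=\int\frac{(p')^2}{p},\qquad F_d:=\int\frac{(p_d')^2}{p_d},\qquad G:=\int\frac{(p'')^2}{p}.
\]

\begin{theorem}[Chung--Lee--Lee \cite{CLL}] \label{thm:main}
Let Assumption \ref{assump:noise} hold and let $0<\omega<1/F$. Under $\bsH_0$, the law of $\log\caL$ tends to $\caN(-\rho,2\rho)$ as $N\to\infty$, with
\begin{equation} \label{eq:rho}
	\rho=-\frac14\left(\log(1-\omega F)+\omega(F-2F_d)+\frac{\omega^2}{4}(2F^2-G)\right).
\end{equation}
\end{theorem}

\begin{rem}
The limit under $\bsH_1$ is then $\caN(\rho,2\rho)$, by Le Cam's third lemma.
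\end{rem}

\begin{cor}[\cite{CLL}] \label{cor:main}
In the setting of Theorem \ref{thm:main}, consider the test that rejects $\bsH_0$ when $\caL>1$. The sum of its two error probabilities tends to $\erfc(\sqrt\rho/2)$.
\end{cor}

Indeed, this sum equals $\E[\min(1,\caL)]$ under $\bsH_0$, and $\E[\min(1,e^\xi)]=2\p(\xi>0)=\erfc(\sqrt\rho/2)$ for $\xi\sim\caN(-\rho,2\rho)$.

\subsection{Spiked IID matrices}

In the spiked IID model, all $N^2$ variables $\sqrt N H_{ij}$ are independent with density $p$, and the spike is as before. The likelihood ratio becomes
\[
	\caL^*=\frac1{2^N}\sum_{\sigma\in\{\pm1\}^N}\ \prod_{i,j=1}^N\frac{p(y_{ij}-a\sigma_i\sigma_j)}{p(y_{ij})}.
\]

\begin{theorem}[Chung--Lee--Lee \cite{CLL}] \label{thm:iid}
Let Assumption \ref{assump:noise} hold with $p_d=p$ and let $0<\omega<1/(2F)$. Under $\bsH_0$, the law of $\log\caL^*$ tends to $\caN(-\rho^*,2\rho^*)$ as $N \to \infty$, with
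\[
	\rho^*=-\frac14\left(\log(1-2\omega F)+\frac{\omega^2}{2}(2F^2-G)\right).
\]
\end{theorem}

\section{Examples} \label{sec:ex}

The examples in this section are not used in the proofs.

For GOE noise we have $F=1$, $F_d=1/2$, and $G=2$. Hence $\rho=-\frac14\log(1-\omega)$, as in \cite{EKJ}.

Next let $p(y)=p_d(y)=\frac12\sech(\pi y/2)$. If $y$ has this density, the angle $\theta$ defined by $\cos\theta=\tanh(\pi y/2)$ is uniform on $(0,\pi)$, and $p'/p=-\frac\pi2\cos\theta$, $p''/p=\frac{\pi^2}4\cos2\theta$. Thus $F=F_d=\pi^2/8$ and $G=\pi^4/32=2F^2$, so the last term of \eqref{eq:rho} vanishes. (Section 3 of the arXiv version of \cite{CLL} has $G=\pi^4/4$. With the value computed here, the error in Corollary \ref{cor:main} equals the error quoted there for the test based on linear spectral statistics.)

The last example shows why we do not use the second moment of $\caL$. Let $p=p_d$ be proportional to $\exp(-\sqrt{1+y^2}-y^2\sin^2y)$, which satisfies Assumption \ref{assump:noise}. Fix $a\in(0,\pi)$. There is $c>0$ such that $p(y)^2/p(y+a)\ge e^{ck^2}$ whenever $|y-k\pi|\le1/k$ and $k$ is a large integer. The diagonal factors in \eqref{eq:LR} therefore have infinite variance, and $\E[\caL^2]=\infty$ for all large $N$.

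\section{Proof of main theorem} \label{sec:proof}

\begin{nrem}
We work under $\bsH_0$, fix $\alpha\in(0,1)$, and put $\kappa=\alpha(1-\alpha)$. Constants $C$ and those implied by $O(\cdot)$ are deterministic. They may depend on $\alpha$ and on the model, but not on $N$, nor on the index $n$ used in Section \ref{sec:recursion}.
\end{nrem}

We use the function $g(x):=1+\alpha(x-1)-x^\alpha$, for which $\E[X^\alpha]=1-\E[g(X)]$ whenever $X\ge0$ has mean one. For all $x\ge0$,
\begin{equation} \label{eq:g}
	0\le g(x)\le 1+x,\qquad g(x)=\frac\kappa2(x-1)^2+O(|x-1|^3).
\end{equation}
The lower bound is the concavity of $x^\alpha$. The expansion is Taylor's formula if $|x-1|\le1/2$, and otherwise it follows from $0\le g(x)\le 1+x$.

\subsection{Decomposition of LR} \label{subsec:decomp}

Define
\[
	u(y):=\frac{p(y-a)+p(y+a)}{2p(y)},\qquad t(y):=\frac{p(y-a)-p(y+a)}{p(y-a)+p(y+a)},\qquad u_d(y):=\frac{p_d(y-a)}{p_d(y)}.
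\]
Then $u$ is even, $t$ is odd, and $|t|<1$. For $s=\pm1$ we have $p(y-as)/p(y)=u(y)(1+s\,t(y))$. With $t_{ij}:=t(y_{ij})$, this gives
\begin{equation} \label{eq:factor}
	\caL=Z_N\prod_{i<j}u(y_{ij})\prod_ku_d(y_{kk}),\qquad\text{where}\quad Z_n:=\frac1{2^n}\sum_{\sigma\in\{\pm1\}^n}\ \prod_{i<j\le n}(1+t_{ij}\sigma_i\sigma_j).
\end{equation}
Set $c:=\int u^\alpha p$ and $c_d:=\int u_d^\alpha p_d$. Raising \eqref{eq:factor} to the power $\alpha$ and integrating, we obtain
\begin{equation} \label{eq:tilt}
	\E[\caL^\alpha]=c^{N(N-1)/2}\,c_d^N\ \widetilde\E[Z_N^\alpha],
\end{equation}
where under $\widetilde\E$ the variables $y_{ij}$, $i<j$, are i.i.d.\ with the even density $u^\alpha p/c$. In particular, the $t_{ij}$ are i.i.d.\ and symmetric under $\widetilde\E$.

\subsection{Spin glass term}

The last factor of \eqref{eq:tilt} is evaluated by the following form of the theorem of Aizenman, Lebowitz, and Ruelle \cite{ALR}. We prove it from scratch in Section \ref{sec:recursion}.

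\begin{prop} \label{prop:Z}
For each $N$, let $t_{ij}$ $(1\le i<j\le N)$ be i.i.d.\ symmetric random variables with values in $(-1,1)$, whose law may depend on $N$. Assume that $N\E[t_{12}^2]\to b\in(0,1)$ and $\E[t_{12}^4]=O(N^{-2})$. Then $Z_N$, defined in \eqref{eq:factor}, satisfies $\E[Z_N^\alpha]\to e^{-\kappa\nu(b)}$, where
\[
	\nu(b):=\frac14\int_0^b\frac{x^2}{1-x}\,\dd x=-\frac14\left(\log(1-b)+b+\frac{b^2}2\right).
\]
\end{prop}

\subsection{One-entry integrals}

The densities enter the rest of the proof only through the next lemma.

\begin{lemma} \label{lem:entry}
As $a\to0$,
\[
	\frac{1-c}{a^4}\to\frac{\kappa G}8,\qquad \frac{1-c_d}{a^2}\to\frac{\kappa F_d}2,\qquad \frac1{a^k}\int t^ku^\alpha p\to\int\Big(\frac{p'}p\Big)^kp<\infty\quad(k=2,4).
\]
\end{lemma}

\begin{proof}
Since $\int up=\int u_dp_d=1$, we have $1-c=\int g(u)p$ and $1-c_d=\int g(u_d)p_d$. Pointwise in $y$,
\[
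	\frac{u-1}{a^2}\to\frac{p''}{2p},\qquad\frac{u_d-1}a\to-\frac{p_d'}{p_d},\qquad\frac ta\to-\frac{p'}p.
\]
In view of \eqref{eq:g}, it remains to justify taking the limits under the integrals. Let $a\le1$ and $w(y):=(1+|y|)^r$.

The integrands $g(u)p$ and $t^ku^\alpha p$ are at most $(1+u)p$, and $g(u_d)p_d$ is at most $(1+u_d)p_d$. These majorants are combinations of translates of $p$ or $p_d$ by at most $1$, so their integrals against $w^5$ are bounded. By Markov's inequality, the set $\{aw>1\}$ contributes $O(a^5)$ to each integral, which is negligible.

Now let $aw(y)\le1$ and $|s|\le a$. Assumption \ref{assump:noise} gives $|\log p(y+s)-\log p(y)|\le Caw(y)\le C$. Hence $p(y+s)$ is comparable to $p(y)$, and $|p'(y+s)|+|p''(y+s)|\le Cw(y)p(y)$. Likewise $|p_d'(y+s)|\le Cw(y)p_d(y)$. Taylor's formula now yields
\[
	u\le C,\qquad|u-1|\le Ca^2w,\qquad|t|+|u_d-1|\le Caw.
\]
So on $\{aw\le1\}$ the functions $a^{-4}g(u)$, $a^{-2}g(u_d)$, and $a^{-k}t^ku^\alpha$ are at most $Cw^4$, and dominated convergence applies.
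\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Recall that $a^2=\omega/N$. By Lemma \ref{lem:entry}, $N\widetilde\E[t_{12}^2]\to\omega F\in(0,1)$ and $\widetilde\E[t_{12}^4]=O(N^{-2})$, so Proposition \ref{prop:Z} applies under $\widetilde\E$. The same lemma gives the limits of the other two factors in \eqref{eq:tilt}. Hence
\[
	\E[\caL^\alpha]\to\exp\left(-\kappa\Big(\frac{\omega^2G}{16}+\frac{\omega F_d}2+\nu(\omega F)\Big)\right)=e^{-\alpha(1-\alpha)\rho},
\]
which is \eqref{eq:goal}.

Since $\E[\caL]=1$, the laws of $\caL$ are tight on $[0,\infty)$, and $\caL^\alpha$ is uniformly integrable for each $\alpha\in(0,1)$. Any subsequential limit $\Lambda$ therefore has $\E[\Lambda]\le1$ and $\E[\Lambda^\alpha]=e^{-\alpha(1-\alpha)\rho}$ for all $\alpha\in(0,1)$. Letting $\alpha\downarrow0$ shows that $\Lambda>0$ almost surely. On the strip $0\le\operatorname{Re}z\le1$ we have $|\Lambda^z|\le1+\Lambda$, so $\E[\Lambda^z]$ is continuous there and analytic in the interior. It thus equals $e^{-z(1-z)\rho}$ on the whole strip. At $z=\ii\theta$ we get $\E[e^{\ii\theta\log\Lambda}]=e^{-\ii\theta\rho-\theta^2\rho}$, that is, $\log\Lambda\sim\caN(-\rho,2\rho)$. This proves the theorem. \qed

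\section{Fractional moments of the spin glass term} \label{sec:recursion}

We now prove Proposition \ref{prop:Z}. Put $v:=\E[t_{12}^2]$, which is of order $N^{-1}$. Fix $b_1\in(b,1)$ and $K\ge3$ such that, for all large $N$,
\[
	Nv\le b_1,\qquad\E[t_{12}^4]\le K^2v^2.
\]
We keep such an $N$ fixed and study the positive variables $Z_1=1,Z_2,\dots,Z_N$.

Let $\av{\cdot}_n$ be the average over two independent samples $\sigma,\sigma'$ from the probability measure on $\{\pm1\}^n$ proportional to $\prod_{i<j\le n}(1+t_{ij}\sigma_i\sigma_j)$. Inside $\av{\cdot}_n$, the letter $T$ denotes the overlap $\sum_{i\le n}\sigma_i\sigma_i'$. The two numbers that we follow are
\[
	\phi_n:=\E[Z_n^\alpha],\qquad\psi_n:=\frac1n\E\big[Z_n^\alpha\av{T^2}_n\big].
\]

\subsection{Size of the overlap}

\begin{lemma} \label{lem:overlap}
For $k\in\{2,3,4\}$ and $1\le n\le N$, we have $\E[Z_n^\alpha\av{|T|^k}_n]\le Cn^{k/2}$.
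\end{lemma}

\begin{proof}
Let $m=2k/\alpha$ and fix $b_2\in(b_1,1)$. With $\tau_i=\sigma_i\sigma_i'$,
\[
	0<\E\big[(1+t_{ij}\sigma_i\sigma_j)(1+t_{ij}\sigma_i'\sigma_j')\big]=1+v\tau_i\tau_j\le e^{v\tau_i\tau_j},
\]
and $\sum_{i<j}\tau_i\tau_j\le T^2/2$. Let $\E_\tau$ be the uniform average over $\tau\in\{\pm1\}^n$. Since $v\le b_1/n$,
\[
	\E\big[Z_n^2\av{|T|^m}_n\big]\le\E_\tau\big[|T|^me^{b_1T^2/(2n)}\big]\le Cn^{m/2}\,\E_\tau\big[e^{b_2T^2/(2n)}\big].
\]
For a standard Gaussian $\xi$, the last average equals $\E[\cosh^n(\xi\sqrt{b_2/n})]\le\E[e^{b_2\xi^2/2}]=(1-b_2)^{-1/2}$. Finally, Jensen's inequality for $\E$ and for $\av{\cdot}_n$ gives $\E[Z_n^\alpha\av{|T|^k}_n]\le(\E[Z_n^2\av{|T|^m}_n])^{\alpha/2}$.
\end{proof}

In particular $0\le\psi_n\le C$. Also $0\le\phi_n\le1$, because $\E[Z_n]=1$.

\subsection{Adding one spin}

For $1\le n<N$, let $\E_n$ denote integration over the new couplings $t_i:=t_{i,n+1}$, $i\le n$, only. Define
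\[
	X:=\frac{Z_{n+1}}{Z_n},\qquad Q:=\sum_{j\le n}\av{\sigma_j\sigma_{n+1}}_{n+1}^2.
\]

\begin{lemma} \label{lem:step}
We have $\E_n[X]=1$ and
\begin{align}
	\E_n[(X-1)^2]&=\tfrac12v^2\big(\av{T^2}_n-n\big)+O\big(v^4\av{T^4}_n\big),\label{eq:X2}\\
	\E_n[X^2Q]&=v\av{T^2}_n+O\big(v^3\av{T^4}_n\big),\label{eq:XQ}\\
	\E_n[(X-1)^4]&=O\big(v^4\av{T^4}_n\big).\label{eq:X4}
\end{align}
\end{lemma}

\begin{proof}
For $S\subseteq\{1,\dots,n\}$, write $t_S=\prod_{i\in S}t_i$ and $\sigma_S=\prod_{i\in S}\sigma_i$. Expanding $\prod_{i\le n}(1+t_i\sigma_i\sigma_{n+1})$ and averaging over $\sigma_{n+1}$, we get
\[
	X=\sum_{|S|\text{ even}}t_S\av{\sigma_S}_n,\qquad X\av{\sigma_j\sigma_{n+1}}_{n+1}=\sum_{|S|\text{ odd}}t_S\av{\sigma_S\sigma_j}_n\quad(j\le n).
\]
The $t_S$ are orthogonal under $\E_n$, with $\E_n[t_S^2]=v^{|S|}$. Hence $\E_n[X]=1$ and
\begin{equation} \label{eq:parseval}
	\E_n[(X-1)^2]=\sum_{k\ge2\text{ even}}v^kA_k,\qquad\E_n[X^2Q]=\sum_{k\text{ odd}}v^kB_k,
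\end{equation}
where $A_k:=\sum_{|S|=k}\av{\sigma_S}_n^2$ and $B_k:=\sum_{|S|=k}\sum_{j\le n}\av{\sigma_S\sigma_j}_n^2$. Now $\av{T^k}_n=\sum_{i_1,\dots,i_k\le n}\av{\sigma_{i_1}\cdots\sigma_{i_k}}_n^2$ is a sum of nonnegative terms, so
\[
	A_2=\frac{\av{T^2}_n-n}2,\qquad B_1=\av{T^2}_n,\qquad A_k\le\frac{\av{T^k}_n}{k!},\qquad B_k\le\frac{\av{T^{k+1}}_n}{k!}.
\]
The first terms of the sums in \eqref{eq:parseval} are the main terms of \eqref{eq:X2} and \eqref{eq:XQ}. Since $v|T|\le1$, the other terms add up to at most $v^4\av{T^4}_n$ and $v^3\av{T^4}_n$, respectively.

For \eqref{eq:X4} we use Bonami's inequality: if $P=\sum_S\gamma_St_S$ with real coefficients $\gamma_S$, then
\[
	\big(\E_n[P^4]\big)^{1/2}\le\sum_S(Kv)^{|S|}\gamma_S^2.
\]
It follows by induction on the number of variables. Indeed, write $P=P_0+t_iP_1$, where $P_0$ and $P_1$ do not involve $t_i$. By the symmetry of $t_i$, the Cauchy--Schwarz inequality, and $K\ge3$,
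\[
	\E_n[P^4]=\E_n[P_0^4]+6v\,\E_n[P_0^2P_1^2]+\E[t_i^4]\,\E_n[P_1^4]\le\Big(\big(\E_n[P_0^4]\big)^{1/2}+Kv\big(\E_n[P_1^4]\big)^{1/2}\Big)^2.
\]
Taking $P=X-1$, we find $(\E_n[(X-1)^4])^{1/2}\le\sum_{k\ge2\text{ even}}(Kv)^kA_k\le e^Kv^2\av{T^2}_n$. This gives \eqref{eq:X4}, since $\av{T^2}_n^2\le\av{T^4}_n$.
\end{proof}

\subsection{Two recursions}

\begin{lemma} \label{lem:recursions}
Uniformly in $1\le n<N$,
\begin{align}
	\phi_{n+1}&=\phi_n-\frac\kappa4nv^2(\psi_n-\phi_n)+O(N^{-3/2}),\label{eq:phi}\\
	\psi_{n+1}&=\phi_{n+1}+nv\,\psi_n+O(N^{-1/4}).\label{eq:psi}
\end{align}
\end{lemma}

\begin{proof}
Multiply \eqref{eq:X2}--\eqref{eq:X4} by $Z_n^\alpha$ and take expectations. By Lemma \ref{lem:overlap},
\begin{align}
	\E[Z_n^\alpha(X-1)^2]&=\tfrac12nv^2(\psi_n-\phi_n)+O(N^{-2})=O(N^{-1}),\label{eq:wX2}\\
	\E[Z_n^\alpha X^2Q]&=nv\,\psi_n+O(N^{-1}),\label{eq:wXQ}\\
	\E[Z_n^\alpha(X-1)^4]&=O(N^{-2}).\label{eq:wX4}
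\end{align}
By the Cauchy--Schwarz inequality, \eqref{eq:wX2} and \eqref{eq:wX4} give $\E[Z_n^\alpha|X-1|^3]=O(N^{-3/2})$. Since $\E_n[X]=1$, we have $\phi_{n+1}=\phi_n-\E[Z_n^\alpha g(X)]$. Thus \eqref{eq:phi} follows from \eqref{eq:g} and \eqref{eq:wX2}.

For \eqref{eq:psi}, we use the symmetry between the $n+1$ sites. The variables
\[
	Q_i:=\sum_{j\le n+1}\av{\sigma_i\sigma_j}_{n+1}^2=\av{\sigma_i\sigma_i'\,T}_{n+1}\qquad(i\le n+1)
\]
satisfy $0\le Q_i\le\av{|T|}_{n+1}$, $\sum_iQ_i=\av{T^2}_{n+1}$, and $Q_{n+1}=1+Q$. Relabeling the sites permutes the $Q_i$, while it preserves $Z_{n+1}$, $\av{|T|}_{n+1}$, and the joint law of the couplings. We may therefore replace $Q_{n+1}$ by the average of the $Q_i$ in the next two expectations:
\begin{gather}
	\E[Z_{n+1}^\alpha Q]=\E[Z_{n+1}^\alpha Q_{n+1}]-\phi_{n+1}=\psi_{n+1}-\phi_{n+1},\label{eq:Q1}\\
	\E[Z_{n+1}^\alpha Q^2]\le\E\big[Z_{n+1}^\alpha\av{|T|}_{n+1}Q_{n+1}\big]=\frac{\E\big[Z_{n+1}^\alpha\av{|T|}_{n+1}\av{T^2}_{n+1}\big]}{n+1}\le C\sqrt N.\label{eq:Q2}
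\end{gather}
The last step uses $\av{|T|}\av{T^2}\le\av{|T|^3}$ and Lemma \ref{lem:overlap}.

It remains to compare the left sides of \eqref{eq:Q1} and \eqref{eq:wXQ}, whose difference is $\E[Z_{n+1}^\alpha Q(1-X^{2-\alpha})]$. For $x\ge0$,
\[
	x^\alpha(1-x^{2-\alpha})^2\le C\big((x-1)^2+(x-1)^4\big),
\]
because $x^{2-\alpha}$ is Lipschitz on $[0,2]$, and the left side is at most $x^4$ for $x\ge2$. By the Cauchy--Schwarz inequality, \eqref{eq:Q2}, \eqref{eq:wX2}, and \eqref{eq:wX4},
\[
	\big|\E[Z_{n+1}^\alpha Q(1-X^{2-\alpha})]\big|^2\le\E[Z_{n+1}^\alpha Q^2]\ \E\big[Z_n^\alpha X^\alpha(1-X^{2-\alpha})^2\big]\le C\sqrt N\cdot N^{-1}.
\]
This proves \eqref{eq:psi}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Z}}

Set $\chi_n:=\phi_n/(1-nv)$, so that $\chi_n=\phi_n+nv\chi_n$. By \eqref{eq:phi} and $nv\le b_1$, both $\phi_n$ and $\chi_n$ change by $O(N^{-1})$ in one step. Hence \eqref{eq:psi} gives
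\[
	\psi_{n+1}-\chi_{n+1}=nv\,(\psi_n-\chi_n)+O(N^{-1/4}).
\]
This recursion is a contraction, since $nv\le b_1<1$, and it starts from $\psi_1-\chi_1=1-(1-v)^{-1}=O(N^{-1})$. It follows that $\psi_n=\chi_n+O(N^{-1/4})$ for all $n\le N$. Substituting this into \eqref{eq:phi}, we get
\[
	\phi_{n+1}=\left(1-\frac\kappa4\cdot\frac{(nv)^2}{1-nv}\,v\right)\phi_n+O(N^{-5/4}).
\]
The factors in parentheses are $1-O(N^{-1})$ and lie in $[0,1]$ for large $N$. Iterating from $\phi_1=1$, we obtain
\[
	\E[Z_N^\alpha]=\phi_N=\exp\left(-\frac\kappa4\sum_{n=1}^{N-1}\frac{(nv)^2}{1-nv}\,v\right)+O(N^{-1/4}).
\]
The sum is a Riemann sum of mesh $v$ for $\int_0^{Nv}x^2(1-x)^{-1}\dd x$, so it tends to $4\nu(b)$. \qed

\section{Conclusion and future works} \label{sec:conclusion}

We obtained the limit law of the log likelihood ratio from the identity \eqref{eq:tilt} and the recursions \eqref{eq:phi} and \eqref{eq:psi}. The proof also explains the constant: in $\rho=\omega^2G/16+\omega F_d/2+\nu(\omega F)$, each term comes from one factor of \eqref{eq:tilt}.

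The factorization \eqref{eq:factor} uses that $\sigma_i\sigma_j$ takes only two values. It would be interesting to find a similar recursion for the priors of \cite{CHL} and for spiked rectangular matrices.

\appendix

\section{Proof of Theorem \ref{thm:iid}} \label{sec:iid}

For $i<j$, treat $(y_{ij},y_{ji})$ as one observation $y=(y_1,y_2)\in\R^2$ with density $p_*(y)=p(y_1)p(y_2)$. For $s\in\R$, let $y+s$ mean $(y_1+s,y_2+s)$, and let primes denote derivatives in this direction. Then $\caL^*$ is given by \eqref{eq:LR} with $(p_*,p)$ in place of $(p,p_d)$. Writing $h_k=p^{(k)}/p$, we have
\[
	\frac{p_*'}{p_*}=h_1(y_1)+h_1(y_2),\qquad\frac{p_*''}{p_*}=h_2(y_1)+2h_1(y_1)h_1(y_2)+h_2(y_2).
\]
These ratios are polynomially bounded, and $p_*$ is positive and even with all moments finite. Section \ref{sec:proof} uses nothing else about the off-diagonal density, so it applies unchanged with integrals over $\R^2$.

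Since $p$, $p'$, and $p''$ are integrable, $\int h_1p=\int h_2p=0$. Hence $\int(p_*')^2/p_*=2F$ and $\int(p_*'')^2/p_*=2G+4F^2$. Replacing $(F,F_d,G)$ by $(2F,F,2G+4F^2)$ in \eqref{eq:rho} gives $\rho^*$. \qed

\begin{thebibliography}{99}

\bibitem{ALR}
M.~Aizenman, J.~L. Lebowitz, and D.~Ruelle.
\newblock Some rigorous results on the Sherrington--Kirkpatrick spin glass model.
\newblock {\em Comm. Math. Phys.}, 112(1):3--20, 1987.

\bibitem{BM}
D.~Banerjee and Z.~Ma.
\newblock Asymptotic normality and analysis of variance of log-likelihood ratios in spiked random matrix models.
\newblock arXiv:1804.00567, 2018.

\bibitem{CHL}
H.~Choo, Y.~Han, and J.~O. Lee.
\newblock Universality of the fluctuations of the free energy in generalized Sherrington--Kirkpatrick models and the log likelihood ratio in spiked Wigner models.
\newblock arXiv:2605.07050, 2026.

\bibitem{CLL}
H.~W. Chung, J.~Lee, and J.~O. Lee.
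\newblock Asymptotic normality of log likelihood ratio and fundamental limit of the weak detection for spiked Wigner matrices.
\newblock arXiv:2203.00821, 2022.

\bibitem{CWL}
E.~Collins-Woodfin and H.~G. Le.
\newblock Free energy fluctuations in SK and related spin glass models: A literature survey.
\newblock arXiv:2510.26960, 2025.

\bibitem{CN}
F.~Comets and J.~Neveu.
\newblock The Sherrington--Kirkpatrick model of spin glasses and stochastic calculus: the high temperature case.
\newblock {\em Comm. Math. Phys.}, 166(3):549--564, 1995.

\bibitem{DK}
P.~S. Dey and T.~Kang.
\newblock Fluctuations for the Sherrington--Kirkpatrick spin glass model near the critical temperature.
\newblock arXiv:2603.05636, 2026.

\bibitem{EKJ}
A.~El~Alaoui, F.~Krzakala, and M.~I. Jordan.
\newblock Fundamental limits of detection in the spiked Wigner model.
\newblock {\em Ann. Statist.}, 48(2):863--885, 2020.

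\bibitem{Janson}
S.~Janson.
\newblock Random regular graphs: asymptotic distributions and contiguity.
\newblock {\em Combin. Probab. Comput.}, 4(4):369--405, 1995.

\bibitem{LeCam}
L.~Le~Cam.
\newblock {\em Asymptotic Methods in Statistical Decision Theory}.
\newblock Springer, 1986.

\bibitem{MPV}
M.~M\'ezard, G.~Parisi, and M.~A. Virasoro.
\newblock {\em Spin Glass Theory and Beyond}.
\newblock World Scientific, 1987.

\bibitem{ODonnell}
R.~O'Donnell.
\newblock {\em Analysis of Boolean Functions}.
\newblock Cambridge University Press, 2014.

\bibitem{PWBM}
A.~Perry, A.~S. Wein, A.~S. Bandeira, and A.~Moitra.
\newblock Optimality and sub-optimality of PCA I: Spiked random matrix models.
\newblock {\em Ann. Statist.}, 46(5):2416--2451, 2018.

\bibitem{Talagrand}
M.~Talagrand.
\newblock {\em Mean Field Models for Spin Glasses}, Volumes I and II.
\newblock Springer, 2011.

\end{thebibliography}

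\end{document}
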